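\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\title{Resolving Specht Modules by Modules Restricted from $GL_n$ in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\hH}{\widehat{H}}

\begin{document}

\begin{abstract}
Ryba categorified a formula of Assaf and Speyer by minimal resolutions of complex representations of $S_n$ whose terms are restricted from $GL_n(\mathbb{C})$. We extend his theorem, with the same multiplicities, to every irreducible Specht module over every field, and to all Specht modules of $p$-weight at most one. This follows from a necessary and sufficient condition for an integral representation to have such a resolution. For odd $p$ the condition fails in every block of weight at least two, and we show that Ryba's resolution has no characteristic-free form in general. We also obtain Littlewood complexes of tilting modules.
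\end{abstract}

\maketitle

\section{Introduction}
\noindent
Over any ring, permutation matrices make each polynomial representation of $GL_n$ into a representation of $S_n$. For a partition $\mu$ of $d$, write $S^\mu$ for the Specht module, $\Sch^\mu$ for the Schur functor, and
\[
M_n^\mu=\Ind_{S_d\times S_{n-d}}^{S_n}(S^\mu\boxtimes\mathbf{1}),
\]
so that $M_d^\mu=S^\mu$. Let $L$ be the character of the free Lie algebra. Assaf and Speyer \cite{AS} proved that in the Grothendieck ring of $\mathbb{C}S_n$-modules,
\begin{equation}\label{eq:AS}
[M_n^\mu]=\sum_\lambda(-1)^{d-|\lambda|}c_\lambda^\mu\,[\Sch^\lambda(\mathbb{C}^n)],
\qquad c_\lambda^\mu=\langle s_{\mu'},s_{\lambda'}[L]\rangle .
\end{equation}
Ryba (Theorem 3.2 of \cite{Ryb18}) realised this as the Euler characteristic of a resolution
\begin{equation}\label{eq:res}
0\to P_{d-1}(k^n)\to\cdots\to P_1(k^n)\to P_0(k^n)\to M_n^\mu\to0,
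\end{equation}
where $k=\mathbb{C}$ and $P_i$ contains $c_\lambda^\mu$ copies of $\Sch^\lambda$ for each $\lambda\vdash d-i$. Its maps are natural for all partially defined maps between finite sets. We call a natural resolution with $P_i$ homogeneous of degree $d-i$ a \emph{linear} resolution. Linearity is what makes \eqref{eq:res} minimal, since no Schur functor can occur in two different steps.

Later, Ryba \cite{Ryb20} constructed Littlewood complexes, which do the same for $S^{\mu[n]}$, where $\mu[n]=(n-d,\mu_1,\mu_2,\ldots)$. Both constructions take isotypic components of a Chevalley--Eilenberg complex, and so require characteristic zero. The same hypothesis is made in the description of simple functors on finite sets and their projective covers by Wiltshire-Gordon \cite{WG} and Powell \cite{Pow}. Characteristic-free resolutions of dual Specht modules by permutation modules are known (see \cite{SY}), but they categorify a different formula.

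Our aim is to find out how much of \eqref{eq:res} survives in characteristic $p$. Direct sums of Schur functors must then be replaced by \emph{good} functors, meaning those filtered by Schur functors. To every integral representation $U$ of $S_d$ we attach an explicit complex $C(U)$. Theorem \ref{thm:criterion} shows that the modules induced from $U$ have a good linear resolution if and only if the terms of $C(U)$ are good. In that case $C(U)$ is the only such resolution. When $2$ is invertible, the condition is that $d$ explicit representations of symmetric groups have Specht filtrations.

Our main result, Theorem \ref{thm:main}, is that \emph{the resolution \eqref{eq:res} exists, with good terms and the multiplicities $c_\lambda^\mu$, over every field $k$ for which $S^\mu$ is irreducible}. In characteristic zero this is Ryba's theorem. The resolution also exists when $\mu$ has $p$-weight at most one (at most two if $p=2$), and there is an analogue for every signed Young module. If linearity is given up, every $kS_n$-module has a finite resolution by restricted tilting modules (Corollary \ref{cor:all}).

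One would most like \eqref{eq:res} to exist over $\Z$ for every $\mu$. This is false. For odd $p$, all Specht modules in a block have good linear resolutions over $\Z_p$ if and only if the block has weight at most one (Theorem \ref{thm:blocks}). The first failure is at $|\mu|=2p$ for odd $p$, and at $|\mu|=6$ for $p=2$. For $p\geq5$ and $\mu=(2p-2,1,1)$ there is no linear resolution at all, good or not, whichever lattice is chosen (Theorem \ref{thm:none}). This is an analogue of Hashimoto's theorem on determinantal ideals \cite{Has}. We do not obtain a combinatorial list of all $\mu$ satisfying the criterion.

Finally, Theorem \ref{thm:littlewood} extends the resolution of $S^{\mu[n]}$ in \cite{Ryb20} to every field over which $\Sch^\mu$ is irreducible.

\section{The Resolution}
\noindent
Let $R$ be a principal ideal domain or a field. A lattice is a module that is free of finite rank over $R$. By a polynomial functor we mean a homogeneous strict polynomial functor $V\mapsto P(V)$, whose values are lattices unless it is constructed as a quotient. The Schur functor $\Sch^\lambda$ is the quotient of $\bigwedge^{\lambda'_1}\otimes\bigwedge^{\lambda'_2}\otimes\cdots$ defined in \cite{ABW}. It has a basis of semistandard tableaux, and a presentation by sums of tensor products of exterior powers. We call a summand of such a sum \emph{tilting}.

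Let $\partial P(V)$ be the part of $P(V\oplus R)$ of degree one in the last coordinate. Good functors are closed under direct summands, tensor products and $\partial$ (see Chapter II.4 and Lemma II.B.9 of \cite{Jan}).

Let $N$ be a functor from finite sets and partially defined maps to $R$-modules. The commuting idempotents that delete a point of $X$ give a decomposition $N(X)=\bigoplus_{Y\subseteq X}N[Y]$, where $N[Y]\subseteq N(Y)$ is the part killed by every deletion (compare \cite{Pir1}). A surjection $Y\to Y'$ carries $N[Y]$ into $N[Y']$. We write $N[s]$ when $Y=[s]=\{1,\ldots,s\}$. A sequence of functors is exact if and only if it is exact on each $N[s]$. There are two examples to keep in mind.

First, a polynomial functor $P$ of degree $r$ gives the functor $X\mapsto P(R[X])$. Here $P[s]$ is the sum of the weight spaces $P_\alpha$ over compositions $\alpha$ of $r$ with $s$ positive parts. We call the $S_r$-module $P[r]$ the multilinear part. For instance $\Sch^\lambda[r]=S^\lambda$. If $|S_\alpha|$ is invertible, then $P_\alpha$ is the module of coinvariants $P[r]_{S_\alpha}$. We say that $P$ is generated by its multilinear part if $V^{\otimes r}\otimes_{S_r}P[r]\to P(V)$ is onto. This holds for Schur functors, hence for good functors. By the Yoneda lemma, natural maps $R[X]^{\otimes r}\to N(X)$ correspond to elements of $N[r]$, so tensor powers are projective.

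Second, an $S_d$-module $U$ gives the functor
\[
M(U)(X)=R[\mathrm{Inj}([d],X)]\otimes_{S_d}U,
\]
where composites that are not everywhere defined and injective are set to zero. Then $M(U)[d]=U$, all other $M(U)[s]$ vanish, and $M(S^\mu)([n])=M_n^\mu$.

For $d\geq1$, a \emph{linear resolution} of $M(U)$ is an exact sequence of such functors
\[
0\to P_{d-1}\to\cdots\to P_0\to M(U)\to0
\]
with $P_i$ polynomial of degree $d-i$. It is \emph{good} if every $P_i$ is good.

We start with the regular representation, for which the M\"obius inversion of \cite{AS} is categorified by the Orlik--Solomon complex. Let $A$ be the exterior algebra on generators $\omega_{ab}=\omega_{ba}$, for distinct $a,b\in[d]$, modulo the relations $\omega_{ab}\omega_{bc}+\omega_{bc}\omega_{ca}+\omega_{ca}\omega_{ab}=0$. It has a differential $\delta$, the derivation with $\delta\omega_{ab}=1$. We recall its structure from Chapter 3 of \cite{OT}. The nonzero monomials correspond to forests on $[d]$, and $A=\bigoplus_\pi A_\pi$, where $A_\pi$ is spanned by the forests whose components form the set partition $\pi$. Multiplication identifies $A_\pi$ with the graded tensor product $\bigotimes_{I\in\pi}A_I$. Here $A_I$ is spanned by the trees on $I$, lies in degree $|I|-1$, and is free of rank $(|I|-1)!$. The relations rewrite any tree in terms of paths starting at a chosen vertex $a\in I$. Thus these paths form a basis, and $A_I$ is the regular representation of the symmetric group of $I\setminus\{a\}$.

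Define polynomial functors with an action of $S_d$ by
\[
\A_i(V)=\bigoplus_{\pi\text{ with }d-i\text{ parts}}A_\pi\otimes V^{\otimes\pi}.
\]
The module $R[X]^{\otimes\pi}$ has as a basis the functions $[d]\to X$ that are constant on the parts of $\pi$. Hence $\A_\bullet(R[X])$ is a subcomplex of $(A\otimes R[X^d],\delta\otimes1)$.

\begin{proposition}\label{prop:OS}
The complex $\A_\bullet$ is a linear resolution of $M(RS_d)$.
\end{proposition}
\begin{proof}
It is the direct sum, over $f\in X^d$, of the subalgebras generated by the $\omega_{ab}$ with $f(a)=f(b)$. If $f$ is injective, this is $R$ in degree zero. Otherwise, multiplication by one of the generators is a contracting homotopy.
\end{proof}

\noindent
For the rest of this section, the fraction field $K$ of $R$ has characteristic zero. Write $N^{\tf}$ for $N$ modulo torsion. For an $RS_d$-lattice $U$, put
\[
C_i(U)=(\A_i\otimes_{S_d}U)^{\tf},\qquad U_i=C_i(U)[d-i].
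\]
(For $d=0$, $C(U)$ is the constant functor $U$.) The complex $C(U)$ is additive in $U$ and maps onto $M(U)$. It becomes a resolution over $K$, by Proposition \ref{prop:OS}. Since $C_0(U)=(V^{\otimes d}\otimes_{S_d}U)^{\tf}$, a torsion-free functor generated by its multilinear part $N$ equals $C_0(N)$. In particular
\begin{equation}\label{eq:C0}
C_0(S^\lambda)=\Sch^\lambda,\qquad C_i(U)=C_0(U_i).
\end{equation}

We test exactness using bar complexes. For $g\geq1$, let $B^gN$ be the complex whose term in degree $m\geq g$ is a sum of copies of $N[m]$, one for each way of cutting $[m]$ into $g$ nonempty intervals. Its differential is $\sum(-1)^a\sigma_a$, where $\sigma_a:[m]\to[m-1]$ merges $a$ with $a+1$, and the sum is over those $a$ not separated from $a+1$ by a cut. The functor $B^g$ is exact. These complexes compute the higher Hochschild homology of \cite{Pir2} for wedges of circles. In that language the next lemma is known (see \cite{Tou}), but a direct proof is short.

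\begin{lemma}\label{lem:bar}
If $P$ is good of degree $r$, over any ring, then $B^gP$ has homology only in degree $r$.
\end{lemma}
\begin{proof}
We may take $P=\Sch^\lambda$. Then $P[m]$ has a basis of semistandard tableaux using all the letters of $[m]$. These correspond to pairs $(t,D)$, where $t$ is the standardisation and $D\subseteq[r-1]$ is the set of proper partial sums of the content. The set $D$ may be any $(m-1)$-element set containing the descent set $\mathrm{Des}(t)$. The cuts form a subset $\Gamma\subseteq D$, which the differential preserves.

Consider the merge corresponding to $c\in D\setminus\Gamma$. If $c\notin\mathrm{Des}(t)$, it gives $(t,D\setminus\{c\})$. If $c\in\mathrm{Des}(t)$, it gives either zero or a semistandard tableau whose row reading word has fewer inversions. Filter by the number of inversions. The associated graded complex is the sum, over $(t,\Gamma)$, of augmented chain complexes of simplices with vertex sets $[r-1]\setminus(\mathrm{Des}(t)\cup\Gamma)$. Such a complex is acyclic unless the vertex set is empty, and then it lies in degree $r$.
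\end{proof}

\begin{theorem}\label{thm:criterion}
For an $RS_d$-lattice $U$ with $d\geq1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $M(U)$ has a good linear resolution.
\item[(b)] Every $C_i(U)$ is good.
\end{enumerate}
In this case $C(U)$ is a resolution, and every good linear resolution is isomorphic to it. If $2$ is invertible in $R$, these conditions are also equivalent to the following.
\begin{enumerate}
\item[(c)] Each of the lattices $U_0,\ldots,U_{d-1}$ has a Specht filtration.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:bar} has the following consequence.
\begin{itemize}
\item[$(*)$] If $P_\bullet$ is a complex with $P_i$ good of degree $d-i$, then $\Tot B^gP_\bullet$ vanishes above degree $d$ and has homology only in degree $d$. In particular its homology is torsion-free.
\end{itemize}
Note that $B^gM(U)$ is a sum of copies of $U$ in degree $d$. Fix a surjection $F\to U$ from a free $RS_d$-module of finite rank. The complex $C(F)$ is a resolution by Proposition \ref{prop:OS}, so we have a surjection
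\begin{equation}\label{eq:onto}
H_d(\Tot B^gC(F))=B^gM(F)\longrightarrow B^gM(U).
\end{equation}

Assume (b). The map $H_d(\Tot B^gC(U))\to B^gM(U)$ is an isomorphism over $K$, so it is injective by $(*)$. It is surjective because \eqref{eq:onto} factors through it. Thus, if $\widetilde C$ is the cone of $C(U)\to M(U)$, then $\Tot B^g\widetilde C$ is acyclic for every $g\geq1$. Suppose that $\widetilde C$ is not exact, and take the largest $g$ for which $\widetilde C[g]$ is not exact. One row of $B^g\widetilde C$ is $\widetilde C[g]$, and the others are sums of the exact complexes $\widetilde C[m]$ with $m>g$. This is a contradiction. So $C(U)$ is a resolution and (a) holds.

Conversely, let $P_\bullet$ be a good linear resolution. Each $u\in U$ defines a map $M(RS_d)\to M(U)$, which lifts to $\A_\bullet\to P_\bullet$ by projectivity. There are no nonzero homotopies, as $P_{i+1}[d-i]=0$, so the lift is unique. The lifts therefore assemble to a chain map $\phi:C(U)\to P_\bullet$. Each $\phi_i$ is a map of polynomial functors, because maps of polynomial functors $V^{\otimes(d-i)}\to P_i$ are also classified by $P_i[d-i]$. Over $K$, both complexes are projective resolutions admitting no nonzero homotopies. Hence $\phi\otimes K$ is an isomorphism, and $\phi$ is injective.

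To see that $\phi_i$ is surjective, put $g=d-i$. Then $B^gP_j=0$ for $j>i$, while $B^gP_i$ is $P_i[g]$ placed in degree $g$. We obtain an exact sequence of complexes
\[
0\to\Tot B^gP_{<i}\to\Tot B^gP_\bullet\to P_i[g]\to0,
\]
with the last term in degree $d$. By $(*)$ applied to $P_{<i}$, the map $B^gM(U)=H_d(\Tot B^gP_\bullet)\to P_i[g]$ is onto. Its composite with \eqref{eq:onto} factors through $C_i(F)[g]\to C_i(U)[g]\to P_i[g]$. So $\phi_i$ is onto the multilinear part of $P_i$, which generates $P_i$. This proves (b) and uniqueness.

Clearly (b) implies (c). Suppose $2$ is invertible, and write $T(N)=V^{\otimes r}\otimes_{S_r}N$. The map $T(P[r])\to P$ is an isomorphism for tensor products of exterior powers, so $T(S^\lambda)=\Sch^\lambda$ by right exactness. Given an exact sequence $0\to N'\to N\to S^\lambda\to0$ with $T(N')$ good, the kernel of $T(N')\to T(N)$ is torsion and therefore zero. By induction, $T(N)$ is good whenever $N$ has a Specht filtration. So (c) implies (b), by \eqref{eq:C0}.
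\end{proof}

\noindent
We call $U$ \emph{admissible} if (b) holds. Sums and summands of admissible lattices are admissible. For $R=\mathbb{C}$, uniqueness identifies $C(S^\mu)$ with Ryba's complex. In particular, over any $R$, the character of $C_i(S^\mu)$ is $\sum_{\lambda\vdash d-i}c_\lambda^\mu s_\lambda$.

\section{Resolving the Modules $M_n^\mu$ in Characteristic $p$}
\noindent
A \emph{signed permutation lattice} is a direct sum of lattices $\Ind_{S_\alpha\times S_\beta}^{S_d}(\mathbf 1\boxtimes\varepsilon)$, where $S_\alpha$ and $S_\beta$ are Young subgroups and $\varepsilon$ is the sign. We call it \emph{twisted} if every $\alpha$ is empty. Over a field of odd characteristic, the indecomposable summands are Donkin's signed Young modules \cite{Don}.

\begin{proposition}\label{prop:signed}
A signed permutation lattice $U$ is admissible, and each $C_i(U)$ is a sum of tensor products of symmetric and exterior powers. If $U$ is twisted, only exterior powers occur.
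\end{proposition}
\begin{proof}
Let $U$ be induced from the character $\chi=\mathbf 1\boxtimes\varepsilon$ of $G=S_\alpha\times S_\beta$, so that $C_i(U)=((\A_i\otimes\chi)_G)^{\tf}$. Colour $[d]$ by the orbits of $G$, and call the colours coming from $\beta$ odd. The $G$-orbit of a set partition $\pi$ is determined by the number $m_c$ of its parts having each colour content $c$. Its stabiliser is $\prod_cG_c\wr S_{m_c}$, where $G_c$ is the group of colour-preserving permutations of one part $I_c$ of content $c$.

Put $Y_c=((A_{I_c}\otimes\chi)_{G_c})^{\tf}$, a free $R$-module. Taking coinvariants of $A_\pi\otimes V^{\otimes\pi}\otimes\chi$ under $\prod_cG_c^{m_c}$, modulo torsion, gives $\bigotimes_c(Y_c\otimes V)^{\otimes m_c}$. A transposition in $S_{m_c}$ exchanges two factors with the sign $(-1)^{|I_c|-1+o_c}$, where $o_c$ is the number of elements of odd colour in $I_c$. The contribution of this orbit is therefore the tensor product over $c$ of $\Sym^{m_c}(Y_c\otimes V)$ or $\bigwedge^{m_c}(Y_c\otimes V)$, according to this sign. If all colours are odd, the sign is always $-1$.
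\end{proof}

\begin{proposition}\label{prop:indres}
Restriction from $S_d$ to $S_{d-1}$ and induction from $S_{d-1}$ to $S_d$ preserve admissibility. Moreover, $C_i(\Res U)$ is a summand of $\partial C_i(U)$ for every lattice $U$.
\end{proposition}
\begin{proof}
We write $\A^d$ to display the dependence on $d$. The functor $\partial\A_i^d$ is a sum over set partitions with a marked part. The terms whose marked part is a singleton form an $S_d$-stable summand isomorphic to $\Ind_{S_{d-1}}^{S_d}\A_i^{d-1}$. This proves the statements about restriction.

For induction, sort set partitions by the size $m+1$ of the part $I$ containing $d$. Since $A_I$ is the regular representation of $S_m$, we have
\[
\Res_{S_{d-1}}\A_i^d=\bigoplus_m V\otimes\Ind_{S_{d-1-m}}^{S_{d-1}}\A_{i-m}^{d-1-m}.
\]
Hence $C_i(\Ind U)=\bigoplus_mV\otimes C_{i-m}(\Res_{S_{d-1-m}}U)$, which is good when $U$ is admissible.
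\end{proof}

\noindent
Recall that the $p$-weight of $\mu$ is the number of rim hooks of size $p$ removed in passing to its $p$-core.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and $\mu\vdash d\geq1$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The Specht module $S^\mu$ is irreducible in characteristic $p$.
\item[(b)] The $p$-weight of $\mu$ is at most one, or $p=2$ and it is at most two.
\end{enumerate}
Then $S^\mu$ is admissible over $\Z_p$. Consequently, for every field $k$ of characteristic $p$ and every $n$, there is an exact sequence of $kS_n$-modules
\[
0\to P_{d-1}(k^n)\to\cdots\to P_0(k^n)\to M_n^\mu\to0,
\]
where $P_i=C_i(S^\mu)\otimes k$ has a filtration with exactly $\langle s_{\mu'},s_{\lambda'}[L]\rangle$ quotients $\Sch^\lambda$ for each $\lambda\vdash d-i$.
\end{theorem}
\begin{proof}
A bounded exact complex of lattices stays exact under base change, so only admissibility needs proof.

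Assume (b), and let $w$ be the weight. The block of $S^\mu$ has a defect group contained in $S_{pw}$ (see Chapter 6 of \cite{JK}). So $S^\mu$ is a summand of $\Ind_{S_{pw}}^{S_d}U$, where $U=\Res_{S_{pw}}S^\mu$. By Proposition \ref{prop:indres} it is enough to show that $U$ is admissible. The functor $C_0(U)$ is good, being a summand of $\partial^{d-pw}\Sch^\mu$. For $i\geq1$, $U_i$ is a $\Z_pS_r$-lattice with $r<pw$. If $r<p$, it is projective. Otherwise $p=2$ and $r\in\{2,3\}$. Then $U_i$ is a summand of a lattice induced from $S_2$, and every $\Z_2S_2$-lattice is a sum of trivial, sign and regular lattices. In both cases $U_i$ is a summand of a signed permutation lattice. Hence $C_i(U)=C_0(U_i)$ is good by Proposition \ref{prop:signed}.

Assume (a). A representation with irreducible reduction contains only one lattice up to scaling, and we use this freely. If $p$ is odd, a theorem of Hemmer \cite{Hem} states that $S^\mu/pS^\mu$ is a summand of $Q/pQ$ for some signed permutation lattice $Q$. By Mackey's formula, all endomorphisms of $Q/pQ$ lift to $Q$. Idempotents therefore lift, so $Q$ has a summand with reduction $S^\mu/pS^\mu$. This summand must be a Specht lattice $S^\nu$. Distinct partitions have non-isomorphic Specht modules in odd characteristic (by Corollary 13.17 of \cite{Jam}), so $\nu=\mu$. Now Proposition \ref{prop:signed} applies.

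If $p=2$, James and Mathas \cite{JM99} showed that $\mu$ or $\mu'$ is $2$-regular, unless $\mu=(2,2)$. This last case is covered by (b). If $\mu$ is $2$-regular, the standard bilinear form on $S^\mu$ is nonzero modulo $2$ (Theorem 11.1 of \cite{Jam}). By irreducibility it is unimodular, so $S^\mu$ is a summand of the permutation lattice containing it. If $\mu'$ is $2$-regular, apply this to $\mu'$ and use $S^\mu\cong S^{\mu'}\otimes\varepsilon$. Again Proposition \ref{prop:signed} applies.
\end{proof}

\noindent
Taking $n=d$ resolves $S^\mu$ itself. For other modules, including the remaining irreducible ones, there is still a finite resolution, although it need not be linear.

\begin{corollary}\label{cor:all}
Let $k$ be a field and $N$ a finite-dimensional $kS_d$-module. Then $M(N)$ has a finite resolution by sums of tilting functors of degrees at most $d$. In particular, $N$ has a finite resolution by restrictions of tilting $GL_d$-modules.
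\end{corollary}
\begin{proof}
Homomorphisms between twisted permutation lattices over $\Z$ commute with base change. So $Q\otimes k\mapsto C(Q)\otimes k$ is an additive functor on twisted permutation modules, and it extends to their summands. The module $N\otimes\varepsilon$ is the multilinear part of a polynomial functor. That functor has a finite projective resolution \cite{Tot}, and the multilinear parts of projective functors are summands of sums of Young permutation modules. Thus $N$ has a finite resolution by summands of twisted permutation modules. Apply $C$ to it and take the total complex.
\end{proof}

\section{Obstructions to Linear Resolutions}
\noindent
In this section $R$ is $\Z_p$ or a field $k$ of characteristic $p$, and $p$ is odd unless stated otherwise. We write $\Omega$ for the syzygy operator and $\sim$ for isomorphism up to projective summands. In Tate cohomology, $\hH^j(\Omega N)=\hH^{j-1}(N)$. Recall that $\hH^j(S_p,\Z_p)\neq0$ exactly when $j\equiv0$, and $\hH^j(S_p,k)\neq0$ exactly when $j\equiv0,-1$, both modulo $2p-2$.

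The Koszul complex $\bigwedge^\bullet(R^p)$ shows that $S^{(p-b,1^b)}\sim\Omega^bR$ for $0\leq b\leq p-1$. The other Specht modules for $S_p$ are projective. Hence, if $R=\Z_p$ or $p\geq5$,
\begin{equation}\label{eq:vanish}
\hH^p(S_p,N)=0\quad\text{whenever $N$ has a Specht filtration.}
\end{equation}
Let $W=S_2\wr S_p\subseteq S_{2p}$. A Sylow $p$-subgroup of $W$ is generated by a product $\sigma$ of two $p$-cycles.

\begin{lemma}\label{lem:tate}
Let $U$ be an $RS_{2p}$-lattice and $P_\bullet$ a linear resolution of $M(U)$. Then $\hH^{j+p-1}(S_p,P_p[p])\cong\hH^j(W,U)$ for all $j$.
\end{lemma}
\begin{proof}
We have an exact sequence $0\to P_p[p]\to\cdots\to P_0[p]\to0$. A nonconstant composition with $p$ parts has stabiliser of order prime to $p$, so its orbit contributes a projective $S_p$-module. Thus $P_i[p]$ is projective for $0<i<p$, and $P_0[p]\sim(P_0)_{(2^p)}=U_{S_2^p}$. It follows that $P_p[p]\sim\Omega^{p-1}(U_{S_2^p})$. Since $S_2^p$ has order prime to $p$, the result follows.
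\end{proof}

\begin{theorem}\label{thm:blocks}
For odd $p$, all Specht lattices in a block of $\Z_pS_d$ are admissible if and only if the block has weight at most one. For $p=2$, the lattice $S^{(4,2)}$ is not admissible.
\end{theorem}
\begin{proof}
Let $p$ be odd, and let $e$ be the idempotent of a block with core $\kappa$ and weight at least two. If $S^\mu$ is admissible, so is its restriction to $S_{2p}$. Then $\hH^1(W,S^\mu)=0$ by Lemma \ref{lem:tate} and \eqref{eq:vanish}. It therefore suffices to find a lattice in the block that has a Specht filtration and nonzero $\hH^1(W,-)$.

Induce the sequence $0\to S^{(2p-1,1)}\to R^{2p}\to R\to0$ from $S_{2p}$ to $S_d$, obtaining $0\to N\to Q'\to Q\to0$. The lattice $N$ is the multilinear part of a good functor, so $eN$ has a Specht filtration. The lattices $Q'$ and $Q$ have bases consisting of the injections into $[d]$ from sets of sizes $d-2p+1$ and $d-2p$. An injection fixed by an element of order $p$ in $W$ avoids $[2p]$, and so is fixed by $W$. Hence, over $W$, the lattice $Q'$ is projective and $Q$ is a sum of trivial and projective lattices. By the Krull--Schmidt theorem $eQ\sim R^c$, where $c$ is the trace of $\sigma$ on $eQ$.

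For a character $\chi$ of $S_d$, consider the function $\tau\mapsto\chi(\sigma\tau)$ on $S_{d-2p}$. By the Murnaghan--Nakayama rule, this operation preserves $p$-cores. It takes the character of $Q$ to the regular character. So $c$ is the dimension of the block of $S_{d-2p}$ with core $\kappa$, which is positive. Thus $\hH^1(W,eN)=\hH^0(W,eQ)\neq0$. Together with Theorem \ref{thm:main}, this proves the first statement.

Now let $p=2$ and $\mu=(4,2)$. Let $N$ be the weight space $\Sch^\mu_{(2,2,1,1)}$, on which $s=(12)$ and $t=(34)$ act. Let $N'$ be $N$ with the action of $s$ negated. The set partitions of shape $(2,2,1,1)$ contribute the summand $F=(V^{\otimes4}\otimes_{\langle s,t\rangle}N')^{\tf}$ of $C_2(S^\mu)$. The summand of $B^2F$ in which the first two tensor factors lie before the cut and the last two lie after it is
\[
N'\to(N'_{\langle s\rangle})^{\tf}\oplus(N'_{\langle t\rangle})^{\tf}\to(N'_{\langle s,t\rangle})^{\tf},
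\]
in degrees $4,3,2$. If $F$ were good, this would be exact in the middle by Lemma \ref{lem:bar}. Every $s$-invariant vector of $(N_{\langle t\rangle})^{\tf}=\Sch^\mu_{(2,2,2)}$ would then lift to an $s$-invariant vector of $N$.

Realise $\Sch^\mu$ by bideterminants, with $[ab]=x_ay_b-x_by_a$. The two weight spaces have ranks $4$ and $3$. The lifts of the invariant vector $[13][23]x_1x_2$ are therefore the vectors
\[
z=([13][24]+c\,[12][34])\,x_1x_2,\qquad c\in\Z_2 .
\]
The Pl\"ucker relation gives $z-sz=(1+2c)[12][34]x_1x_2$, which is never zero.
\end{proof}

\noindent
The obstruction is already present for a single $n$, without any naturality assumption.

\begin{proposition}
Let $p\geq5$ and $n=2p$. There is no exact sequence of $kS_n$-modules
\[
0\to P_{n-1}(k^n)\to\cdots\to P_0(k^n)\to S^{(n-1,1)}\to0
\]
with $P_0=\Sch^{(n-1,1)}$ and $P_i$ good of degree $n-i$.
\end{proposition}
\begin{proof}
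Restrict to the diagonal $S_p\subseteq S_p\times S_p$. Only the weights $(a^p,b^p)$ can contribute non-projective summands. So $P_i(k^n)$ is projective for $i\neq0,p$, and $P_p(k^n)\sim P_p[p]^{\oplus2}$. As $P_0$ is the kernel of $\Sym^{n-1}\otimes V\to\Sym^n$, we have $P_0(k^n)\sim(\Omega k)^{\oplus3}$, whereas $S^{(n-1,1)}\sim\Omega k$. The kernel of $P_0(k^n)\to S^{(n-1,1)}$ therefore has nonzero $\hH^1$. Dimension shifting gives $\hH^p(S_p,P_p[p])\neq0$, contrary to \eqref{eq:vanish}.
\end{proof}

\noindent
We now drop the requirement that the terms be good. For a linear resolution $P_\bullet$ of $M(U)$, let $E(g)$ be the spectral sequence of $B^gP_\bullet$ with
\[
E^1_{ij}(g)=H_j(B^gP_i).
\]
These groups vanish for $j<g$, and the abutment vanishes in total degrees other than $d$. The first part of the next lemma uses Adams operations, as in \cite{Lod}.

\begin{lemma}\label{lem:adams}
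The differential on page $t$ of $E(g)$ is zero unless $p-1$ divides $t$. Moreover, there is a morphism of spectral sequences $E(1)\to E(2)$ that is injective on $E^1_{ij}$ whenever $d-i\geq2$ is prime to $p$.
\end{lemma}
\begin{proof}
Partial maps are the same as maps of pointed sets. So we may evaluate $P_\bullet$ on a pointed simplicial finite set $Z$. This gives a spectral sequence $E(Z)$ with $E^1_{ij}(Z)=\pi_jP_i(\widetilde R[Z])$, where $\widetilde R[Z]$ is the free module modulo the base point. Let $Z$ be a wedge of $g$ standard circles. By normalisation and the Eilenberg--Zilber theorem, $E(g)$ is the summand of $E(Z)$ having positive weight on every circle.

Let $q>1$ be a primitive root modulo $p$, and let $Z'$ be a wedge of $g$ cyclically oriented $q$-gons. Define $u,v:Z'\to Z$ so that $u$ collapses all but one edge of each polygon, and $v$ maps each edge onto the corresponding circle. By the Dold--Kan correspondence, $\widetilde R[u]$ is a simplicial homotopy equivalence and $\widetilde R[v]$ is homotopic to $q\widetilde R[u]$. Hence $v_*u_*^{-1}$ is an endomorphism of $E(Z)$ acting by $q^{d-i}$ on column $i$. The differential on page $t$ is therefore killed by $q^t-1$, which is a unit unless $p-1$ divides $t$.

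Similarly, a $2$-gon maps both to $S^1$ and to $S^1\vee S^1$, giving a pinch map $E(S^1)\to E(S^1\vee S^1)$. We compose it with the projection to $E(2)$. The functor $F(V)=\pi_jP_i(V\otimes\widetilde R[S^1])$ is polynomial of degree $r=d-i$, and on $E^1_{ij}$ the pinch map is $F$ applied to the diagonal $R\to R^2$. Its component in weight $(r-1,1)$, followed by $F$ applied to the sum $R^2\to R$, is multiplication by $r$. This proves injectivity.
\end{proof}

\begin{theorem}\label{thm:none}
Let $p\geq5$ and $\mu=(2p-2,1,1)$. Over a field of characteristic $p$, $M(S^\mu)$ has no linear resolution. Over $\Z_p$, $M(U)$ has no linear resolution for any full lattice $U$ in $S^\mu\otimes\mathbb{Q}_p$.
\end{theorem}
\begin{proof}
Suppose that $P_\bullet$ is a linear resolution of $M(S^\mu)$ over $k$, and put $N=P_p[p]$. In the exact sequence $0\to S^\mu\to\bigwedge^2k^{2p}\to k^{2p}\to k\to0$, the two middle terms are projective over $W$. So $S^\mu\sim\Omega^2k$, and Lemma \ref{lem:tate} gives
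\[
H_{p-4}(S_p,N)=\hH^{3-p}(S_p,N)\cong\hH^{2-2p}(S_p,k)\neq0.
\]
For $m\geq2$, the $S_p$-module $V^{\otimes p}[m]$ is projective and $P_p[m]=V^{\otimes p}[m]\otimes_{S_p}N$. By Lemma \ref{lem:bar}, $B^2(V^{\otimes p})$ is split exact below degree $p$. By the same lemma, the terms of $B^1(V^{\otimes p})$ in degrees $2,\ldots,p$ begin a projective resolution of the trivial module $V^{\otimes p}[1]$. Hence
\[
E^1_{p,p-2}(2)=0,\qquad E^1_{p,p-2}(1)=H_{p-4}(S_p,N)\neq0 .
\]
By Lemma \ref{lem:adams}, $E^1=E^{p-1}$ in both spectral sequences, and no differential enters $E_{p,p-2}(1)$. The only one that can leave it is on page $p-1$ and lands in column $1$. On that column $E(1)\to E(2)$ is injective, so this differential is zero too. We have found a surviving class in total degree $2p-2\neq d$, a contradiction.

Over $\Z_p$, the representation $S^\mu\otimes\mathbb{Q}_p$ contains exactly $\nu_p(2p)+1=2$ full lattices up to isomorphism, by a result of Plesken and of Danz and Hofmann (Theorem 1.1(a) of \cite{DH}). They are $S^\mu$ and its dual, which are distinguished by their restrictions $\Omega^2\Z_p$ and $\Omega^{-2}\Z_p$ to $W$. The first is excluded by reducing modulo $p$.

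Suppose then that $P_\bullet$ is a linear resolution for $U=(S^\mu)^*$. By Lemma \ref{lem:adams}, no differential enters $E_{0,g}(g)$ or $E_{0,3}(1)$. So $H_g(B^gP_0)=0$ for $g<d$, and $H_3(B^1P_0)=0$. The first condition says that $P_0$ is generated by its multilinear part, so $P_0=C_0(U)$.

Consider the de Rham complex $D^j=\Sym^{2p-j}\otimes\bigwedge^j$, with coboundaries $J^j$ and cocycles $Z^j$. Its multilinear part is dual to the Koszul complex $\bigwedge^\bullet(R^{2p})$. Thus $J^3$ has multilinear part $U$, and as it is a torsion-free quotient of $D^2$, we have $J^3=P_0$. In weight $\alpha$, the de Rham complex is the Koszul complex on the integers $\alpha_a>0$. So $(Z^2/J^2)[s]$ vanishes for $s\neq2$, and for $s=2$ it is $\mathbb{F}_p$, in weight $(p,p)$. Therefore $H_2(B^1(Z^2/J^2))\neq0$. Also $H_1(B^1J^2)=0$, because $J^2$ is a quotient of the good functor $D^1$. It follows that $H_2(B^1Z^2)\neq0$. Since $D^2$ is good, $H_3(B^1J^3)\cong H_2(B^1Z^2)\neq0$, a contradiction.
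\end{proof}

\section{Application to Littlewood Complexes}
\noindent
Let $H=1+h_1+h_2+\cdots$. By Theorem 2 of \cite{AS} and the Pieri rule, the analogue of \eqref{eq:AS} for $S^{\mu[n]}$ has $\langle s_{\mu'},s_{\lambda'}[L]H\rangle$ in place of $c_\lambda^\mu$. We categorify this formula when $\Sch^\mu$ is irreducible. In characteristic $p$, this happens exactly when the $p$-adic valuation of the hook lengths is constant along each row of $\mu$ \cite{JM97}. The module $S^{\mu[n]}$ need not be irreducible.

\begin{theorem}\label{thm:littlewood}
Let $k$ be a field and $\mu\vdash d\geq1$, and suppose that $\Sch^\mu$ is irreducible over $k$. There are tilting functors $T^i$ of degree $d-i$ and, for every $n\geq d+\mu_1$, an exact sequence of $kS_n$-modules
\[
0\to S^{\mu[n]}\to T^0(k^n)\to T^1(k^n)\to\cdots\to T^d(k^n)\to0 .
\]
For $\lambda\vdash d-i$, the multiplicity of $\Sch^\lambda$ in a good filtration of $T^i$ is $\langle s_{\mu'},s_{\lambda'}[L]H\rangle$. Conversely, tilting functors with these multiplicities exist only if $\Sch^\mu$ is irreducible.
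\end{theorem}
\begin{proof}
The converse holds because $T^0=\Sch^\mu$, and a tilting Schur functor is irreducible. For the construction we work over $R=\Z_p$, or over $\mathbb{Q}$ in characteristic zero. The canonical map from the Weyl functor to $\Sch^\mu$ is an isomorphism and factors through a tensor product of exterior powers. So $U=S^\mu$ is a self-dual summand of a twisted permutation lattice.

Let $U^{(j)}\subseteq U$ be the $S_{d-j}$-lattice on which permutations of the last $j$ letters act by the sign. It is again a summand of a twisted permutation lattice. For any lattice $N$, adjoining a singleton part that carries the vector $e_1+\cdots+e_n$ defines a chain map $C(\Res N)(R^n)\to C(N)(R^n)$. Using $U^{(j)}\subseteq\Res U^{(j-1)}$, we obtain maps
\[
C(U^{(d)})(R^n)\to\cdots\to C(U^{(1)})(R^n)\to C(U)(R^n).
\]
Consecutive maps compose to zero: the two new vectors are equal, the elements of $U^{(j)}$ are antisymmetric in the two new letters, and the target is torsion-free. By Proposition \ref{prop:signed}, the $i$-th term of the total complex $\mathcal{L}$ is tilting of degree $d-i$, and $\mathcal{L}$ is quasi-isomorphic to the complex $\mathcal{K}(U)$ with terms $M(U^{(j)})([n])$.

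To compute its homology, let
\[
\mathcal{K}_j=\bigoplus_{J\subseteq[d],\ |J|=j}\textstyle\bigwedge^j(R[J])\otimes R[\mathrm{Inj}([d]\setminus J,[n])].
\]
The differential removes an element from $J$, with the Koszul sign, and extends the injection to that element in all ways. The transfer from $S_j$ to $S_d$ identifies $\mathcal{K}(U)_j$ with $(\mathcal{K}_j\otimes U)^{S_d}$, compatibly with the differentials up to sign. Hence $\mathcal{K}(U)^*=(\mathcal{K}^*\otimes_{S_d}U^*)^{\tf}$.

On $\mathbb{P}^{n-1}_R$, let $\mathcal{E}$ be the complex $R^n\otimes\mathcal{O}\to\mathcal{O}(1)$ in degrees $0$ and $1$, and let $\mathcal{S}$ be its kernel. Then $\mathcal{K}^*$ is the $(1^n)$-weight space of the complex of global sections of $\mathcal{E}^{\otimes d}(n-d)$. For a twisted permutation lattice $Q$, the complex $(\mathcal{E}^{\otimes d}\otimes_{S_d}Q)^{\tf}$ is a sum of tensor products of Koszul complexes
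\[
\textstyle\bigwedge^bR^n\otimes\mathcal{O}\to\bigwedge^{b-1}R^n\otimes\mathcal{O}(1)\to\cdots\to\mathcal{O}(b),
\]
so it is a right resolution of $C_0(Q)(\mathcal{S})$. Passing to a summand, $(\mathcal{E}^{\otimes d}\otimes_{S_d}U^*)^{\tf}(n-d)$ resolves $\Sch^\mu(\mathcal{S})(n-d)$ by sums of line bundles with no higher cohomology. As $n-d\geq\mu_1$, Kempf's vanishing theorem (see II.4.5 and II.8.8 of \cite{Jan}) shows that the cohomology of $\Sch^\mu(\mathcal{S})(n-d)$ is $\Sch^{\mu[n]}(R^n)$, in degree zero.

Taking $(1^n)$-weight spaces, $\mathcal{L}^*$ is a right resolution of $S^{\mu[n]}$, and it remains so over $k$. The transpose of a permutation matrix is its inverse, so the terms of $\mathcal{L}^*$ are restrictions of the contravariant duals of the terms of $\mathcal{L}$. These are again tilting. The multiplicities follow from the Euler characteristic and \cite{AS}, since the classes $[\Sch^\lambda(\mathbb{C}^n)]$ with $|\lambda|\leq d$ are linearly independent for large $n$.
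\end{proof}

\end{document}
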